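\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,framed}
\usepackage[all]{xy}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ID}{\mathcal{ID}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
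\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\Ms}{\mathcal{M}_{\ast}}

\title[A rank-one proof of the matricial model]{A rank-one proof of the matricial model for the free multiplicative convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15B52, 60B15; secondary 46L54, 60E07.}
\keywords{Unitary L\'evy processes, free infinite divisibility, rank-one perturbations.}

\begin{document}

\begin{abstract}
C\'ebron attached a random unitary matrix to every freely infinitely divisible measure on the circle, and showed that its spectral measure converges to that measure in large dimension. We give a short proof which uses no combinatorics. The determinant formula for a rank-one perturbation shows that the normalized traces of the model nearly solve the differential system of the free moments, and Gronwall's lemma concludes. We also recover the accompanying commutative diagrams and the convergence of the whole process.
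\end{abstract}

\maketitle

\section{Introduction}

On the real line, the convolutions $\ast$ and $\boxplus$ give the law of a sum of independent, respectively free, variables. On the unit circle $\U$, the convolutions $\circledast$ and $\boxtimes$ do the same for products (see~\cite{VDN}). For each of them, the probability measures having a convolution root of every order are called \emph{infinitely divisible}. They form four semigroups $\ID(\R,\ast)$, $\ID(\R,\boxplus)$, $\ID(\U,\circledast)$ and $\ID(\U,\boxtimes)$.

The first two are linked by the isomorphism $\Lambda$ of Bercovici and Pata~\cite{BP}, and the two classical ones by the push-forward $\e_\ast$ under $\e:x\mapsto e^{ix}$. In~\cite{Ceb}, C\'ebron introduced two further homomorphisms $\e_\boxplus$ and $\Gamma$ (see Definition~\ref{def:e}) with the following properties.

\begin{theo}[see Prop.~\ref{prop:diag} and Thm.~\ref{thm:limit}]\label{one}
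Let $\mu\in\ID(\R,\boxplus)$.
\begin{enumerate}
\item If $\mu_n$ are probability measures on $\R$ such that $\mu_n^{\boxplus n}\to\mu$ weakly, then $\e_\ast(\mu_n)^{\boxtimes n}\to\e_\boxplus(\mu)$ weakly.
\item We have $\Gamma\circ\e_\boxplus\circ\Lambda=\e_\ast$ on $\ID(\R,\ast)$.
\end{enumerate}
\end{theo}

The main subject of~\cite{Ceb} is a matricial version of this picture. Let $\HN$ be the space of $N\times N$ Hermitian matrices and $U(N)$ the unitary group. We write $\tr=\frac1N\Tr$, and the subscript $\inv$ means invariance under unitary conjugation. Benaych-Georges~\cite{BG} and Cabanal-Duvillard~\cite{CD} built a matrix model $\Pi_N$ for $\ID(\R,\boxplus)$. An infinitely divisible law $\nu$ on $\HN$ is carried to $U(N)$ by the \emph{stochastic exponential}
\begin{equation}\label{eq:EN}
\mathcal{E}_N(\nu)=\lim_{n\to\infty}\big(\e_\ast(\nu^{\ast 1/n})\big)^{\circledast n},\qquad\text{where }\e(H)=e^{iH}.
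\end{equation}
C\'ebron's main theorem concerns a unitary counterpart $\Gamma_N$ of $\Pi_N$ (see Definition~\ref{def:models}).

\begin{theo}[see Props.~\ref{prop:hom} and~\ref{prop:exp}, and Cor.~\ref{cor:main}]\label{two}
The map $\Gamma_N$ is a homomorphism from $\ID(\U,\boxtimes)$ to $\ID_\inv(U(N),\circledast)$. Moreover:
\begin{enumerate}
\item if $\mu\in\ID(\U,\boxtimes)$ and $U^{(N)}$ has law $\Gamma_N(\mu)$, then for every continuous $f:\U\to\C$,
$$\lim_{N\to\infty}\tr f\big(U^{(N)}\big)=\int_\U f\,\diff\mu,$$
both in expectation and almost surely;
\item the square below is commutative:
$$\xymatrix{
\ID(\R,\boxplus)\ar[r]^-{\Pi_N}\ar[d]_-{\e_\boxplus}&\ID_\inv(\HN,\ast)\ar[d]^-{\mathcal{E}_N}\\
\ID(\U,\boxtimes)\ar[r]_-{\Gamma_N}&\ID_\inv(U(N),\circledast).}$$
\end{enumerate}
\end{theo}

The first arXiv version of~\cite{Ceb}, whose numbering we keep, states the convergence in expectation. The almost sure form costs nothing more here, and we do not claim it as new. As in Biane's theorem on the unitary Brownian motion~\cite{Bia}, the convergence extends to processes. Let $\Ms$ be the set of probability measures on $\U$ with non-zero mean.

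\begin{theo}[see Section~\ref{sec:process}]\label{three}
Consider a free unitary multiplicative L\'evy process $(U_t)_{t\ge0}$ in $(\mathcal A,\tau)$ with marginals $\mu_t\in\Ms$, and L\'evy processes $(U^{(N)}_t)_{t\ge0}$ in $U(N)$ with marginals $\Gamma_N(\mu_t)$. For all times $t_1,\dots,t_d$ and every non-commutative $\ast$-polynomial $\Phi$,
$$\lim_{N\to\infty}\E\tr\Phi\big(U^{(N)}_{t_1},\dots,U^{(N)}_{t_d}\big)=\tau\big(\Phi(U_{t_1},\dots,U_{t_d})\big).$$
In the same sense, independent copies of the matrix process converge jointly to free copies of $(U_t)_{t\ge0}$.
\end{theo}

We know of two earlier proofs of the convergence in Theorem~\ref{two}. The original one computes $\E[(U^{(N)})^{\otimes n}]$ by Schur--Weyl duality, takes the limit with the asymptotics of the Weingarten function, and identifies a sum over chains of permutations by means of free log-cumulants. Gabriel~\cite{Gab} deduces the result, in probability and for orthogonal models as well, from a general theory of cumulants on partition algebras.

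Our proof uses none of these tools. Let $\ell$ be the L\'evy--Khintchine functional of $\mu$ on the circle, and let $u$ be a uniform unit vector of $\C^N$. The whole generator of $\Gamma_N(\mu)$, Brownian part included, is
$$Lf(U)=N\,\E_u\,\ell\Big[\zeta\mapsto f\big(U(I_N+(\zeta-1)uu^*)\big)\Big].$$
A rank-one factor changes $\Tr U^n$ by an explicit polynomial in $\zeta$ and in the numbers $u^*U^ju$, which are close to $\tr U^j$. Applying $\ell$ to this polynomial gives exactly the differential equation that the $S$-transform imposes on the free moments (Lemma~\ref{lem:ode}). One Gronwall estimate then gives the convergence (Theorem~\ref{thm:main}).

The idea of accumulating rank-one perturbations to obtain a first-order evolution equation is due to Marchenko and Pastur~\cite{MP}, whose paper also states a unitary result without proof. P\'erez, P\'erez-Abreu and Rocha-Arteaga~\cite{PPR} use an equation of this type for Hermitian L\'evy processes. In the Brownian case our system of moments is the one of~\cite{Bia}, and comparing a Markov process with a differential equation is a classical method~\cite{Kur}. The formula for $L$ is the multiplicative analogue of the formula defining $\Pi_N$ in~\cite{BG,CD}. Three secondary steps follow~\cite{Ceb} in outline: the first-order expansion of the $S$-transform in Theorem~\ref{one}, the use of the Fourier transform for $\mathcal E_N$, and the passage to processes by Voiculescu's theorem. They are written out below, and no result of~\cite{Ceb} is assumed. See~\cite{AA} for another approach to $\e_\boxplus$.

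Section~\ref{sec:id} recalls the L\'evy--Khintchine formulas and derives the equation of the moments. Theorem~\ref{one} is proved in Section~\ref{sec:hom}, which is not needed for the large-$N$ limit. Section~\ref{sec:semi} defines the models and proves the algebraic part of Theorem~\ref{two}. Section~\ref{sec:rm} contains the large-$N$ limit and the proof of Theorem~\ref{three}.

\section{Infinite divisibility in dimension one}\label{sec:id}

It is convenient to encode a characteristic triplet by a linear functional. We do so on the line and on the circle, and then express the free moments through this functional.

\subsection{Infinite divisibility on $\R$}
Both $\ID(\R,\ast)$ and $\ID(\R,\boxplus)$ are parametrized additively by the triplets $(\eta,a,\rho)$, where $\eta\in\R$, $a\ge0$, and $\rho$ is a measure on $\R\setminus\{0\}$ integrating $\min(1,x^2)$. The map $\Lambda$ preserves the triplet~\cite{BP}. On the space $C^2_b$ of $C^2$ functions which are bounded together with their first two derivatives, set
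$$\ell_\R(f)=\eta f'(0)+\frac a2f''(0)+\int_\R\big(f(x)-f(0)-x1_{[-1,1]}(x)f'(0)\big)\,\rho(\diff x).$$
The classical law with this triplet has Fourier transform $\theta\mapsto\exp\ell_\R(e^{i\theta x})$.

\subsection{Free infinite divisibility on $\U$}
For $\mu\in\Ms$, let $m_n(\mu)=\int\zeta^n\diff\mu$ and $\psi_\mu(z)=\sum_{n\ge1}m_n(\mu)z^n$. The \emph{$S$-transform} is the formal series $S_\mu$ such that $wS_\mu(w)/(1+w)$ is the compositional inverse of $\psi_\mu$. It satisfies $S_{\mu\boxtimes\nu}=S_\mu S_\nu$. The Haar measure $\lambda$ of $\U$ is absorbing for $\boxtimes$.

\begin{theorem}[{\cite[Section~6]{BV}}]\label{thm:BV}
Apart from $\lambda$, the elements of $\ID(\U,\boxtimes)$ are the measures $\mu\in\Ms$ such that
\begin{equation}\label{eq:BV}
S_\mu(w)=\exp\Big(-i\alpha+\frac b2+bw+\int_\U\Big(i\Im\zeta+\frac{1-\zeta}{1+w(1-\zeta)}\Big)\upsilon(\diff\zeta)\Big),
\end{equation}
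where $\alpha\in\R$, $b\ge0$, and $\upsilon$ is a measure on $\U\setminus\{1\}$ integrating $1-\Re\zeta$. The triplet $(e^{i\alpha},b,\upsilon)$ is determined by $\mu$, and every such triplet occurs.
\end{theorem}

(In~\cite{BV}, $b$ and $\upsilon$ are merged into the finite measure $\frac b2\delta_1+(1-\Re\zeta)\upsilon$.) Write $\partial$ for the derivative with respect to the angle. For $\varphi\in C^2(\U)$, set
$$\ell(\varphi)=\alpha\,\partial\varphi(1)+\frac b2\,\partial^2\varphi(1)+\int_\U\big(\varphi(\zeta)-\varphi(1)-\Im(\zeta)\,\partial\varphi(1)\big)\,\upsilon(\diff\zeta).$$
We call $\ell$ a \emph{L\'evy functional} of $\mu$. It is unique up to the choice of $\alpha$ modulo $2\pi$. It is linear, continuous on $C^2(\U)$, real on real functions and zero on constants. We apply it entrywise to vector-valued functions. Put
$$c_k=\ell\big((\zeta-1)^k\big),\qquad h(w)=\sum_{k\ge1}c_kw^{k-1}=\ell\Big(\frac{\zeta-1}{1-w(\zeta-1)}\Big)\quad(|w|<1/2).$$
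At $\zeta=1$, the last fraction has angular derivatives $i$ and $-1-2w$. Hence~\eqref{eq:BV} reads
\begin{equation}\label{eq:S}
S_\mu=e^{-h}.
\end{equation}
In particular, L\'evy functionals add under $\boxtimes$.

\subsection{The equation of the moments}\label{sec:moments}
Let $[z^n]$ denote extraction of a coefficient. For $\x=(x_1,x_2,\dots)$, define
\begin{equation}\label{eq:Q}
\begin{aligned}
Q_n(\x,\zeta)&=-n\,[z^n]\log\Big(1-(\zeta-1)\sum_{j\ge1}x_jz^j\Big)\\
&=n\sum_{k=1}^n\frac{(\zeta-1)^k}{k}\,[z^n]\Big(\sum_{j\ge1}x_jz^j\Big)^k,
\end{aligned}
\end{equation}
and $F_n(\x)=\ell\big(Q_n(\x,\cdot)\big)$. Thus $Q_n$ is a polynomial in $x_1,\dots,x_n,\zeta$, and $F_n$ is a polynomial in $x_1,\dots,x_n$. For $t\ge0$, let $\mu_t$ be the measure with L\'evy functional $t\ell$, so that $\mu_0=\delta_1$ and $\mu_1=\mu$. Put $m_n(t)=m_n(\mu_t)$.

\begin{lemma}\label{lem:ode}
For all $n\geq1$, we have $m_n(0)=1$ and $m_n'(t)=F_n\big(m_1(t),\dots,m_n(t)\big)$.
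\end{lemma}

\begin{proof}
By~\eqref{eq:S}, the series $\psi_t=\psi_{\mu_t}$ is the inverse of $\chi_t(w)=we^{-th(w)}/(1+w)$, so its coefficients are smooth in $t$. Differentiate $\psi_t(\chi_t(w))=w$ in $t$, use $\partial_t\chi_t=-h\chi_t$, and substitute $w=\psi_t(z)$. This gives
$$\partial_t\psi_t=h(\psi_t)\,z\partial_z\psi_t=z\partial_z\sum_{k\ge1}\frac{c_k}{k}\,\psi_t^k.$$
By~\eqref{eq:Q}, the coefficient of $z^n$ on the right is $F_n(m_1(t),\dots,m_n(t))$.
\end{proof}

\begin{framed}
\begin{example}
The triplet $(1,b,0)$ gives $c_1=-b/2$, $c_2=-b$ and $c_k=0$ for $k\ge3$. The lemma becomes the familiar system of the free unitary Brownian motion,
$$m_n'=-\frac{nb}{2}\Big(m_n+\sum_{j=1}^{n-1}m_jm_{n-j}\Big).$$
\end{example}
\end{framed}

\section{The homomorphisms $\e_\boxplus$ and $\Gamma$}\label{sec:hom}

In terms of L\'evy functionals, $\e_\boxplus$ is composition with $\e$. Theorem~\ref{one} follows from this remark and from Lemma~\ref{lem:ode} at $t=0$.

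\subsection{Definitions}
\begin{definition}[\cite{Ceb}]\label{def:e}
If $\mu\in\ID(\R,\boxplus)$ has triplet $(\eta,a,\rho)$, then $\e_\boxplus(\mu)\in\ID(\U,\boxtimes)$ is the measure with parameters
$$\alpha=\eta+\int_\R\big(\sin x-x1_{[-1,1]}(x)\big)\rho(\diff x),\qquad b=a,\qquad\upsilon=\e_\ast(\rho)_{|\U\setminus\{1\}}.$$
If $\nu\in\ID(\U,\boxtimes)$ has L\'evy functional $\ell$, then $\Gamma(\nu)\in\ID(\U,\circledast)$ is the measure with Fourier coefficients $\int\zeta^k\diff\Gamma(\nu)=\exp\ell(\zeta^k)$, $k\in\mathbb Z$. Finally, $\Gamma(\lambda)=\lambda$.
\end{definition}

Substituting these parameters in $\ell$, we see that $\e_\boxplus(\mu)$ has the L\'evy functional
\begin{equation}\label{eq:push}
\ell(\varphi)=\ell_\R(\varphi\circ\e).
\end{equation}

\begin{proposition}\label{prop:diag}
The maps $\e_\boxplus$ and $\Gamma$ are homomorphisms, and $\Gamma\circ\e_\boxplus\circ\Lambda=\e_\ast$.
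\end{proposition}

\begin{proof}
The functionals add under convolution, and $\lambda$ is absorbing for both $\boxtimes$ and $\circledast$. This gives the first claim. For $\mu\in\ID(\R,\ast)$, the $k$-th Fourier coefficient of $\e_\ast(\mu)$ is $\exp\ell_\R(e^{ikx})$, which equals $\exp\ell(\zeta^k)$ by~\eqref{eq:push}.
\end{proof}

\subsection{Convergence of convolution powers}
\begin{theorem}\label{thm:limit}
Let $k_1<k_2<\cdots$ be positive integers and $\mu_n$ probability measures on $\R$. If $\mu_n^{\boxplus k_n}\to\mu\in\ID(\R,\boxplus)$ weakly, then $\e_\ast(\mu_n)^{\boxtimes k_n}\to\e_\boxplus(\mu)$ weakly.
\end{theorem}

\begin{proof}
By the criterion of Bercovici and Pata~\cite[Theorem~3.4]{BP}, the hypothesis means that
$$k_n\frac{x^2}{1+x^2}\,\mu_n\to a\delta_0+\frac{x^2}{1+x^2}\,\rho\ \text{ weakly},\qquad k_n\int\frac{x}{1+x^2}\,\diff\mu_n\to\ell_\R\Big(\frac{x}{1+x^2}\Big).$$
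Any $f\in C^2_b$ can be written $f(0)+f'(0)\frac{x}{1+x^2}+g(x)\frac{x^2}{1+x^2}$ with $g$ bounded and continuous. Therefore $k_n\int(f-f(0))\,\diff\mu_n\to\ell_\R(f)$. With $\nu_n=\e_\ast(\mu_n)$ and $\ell$ as in~\eqref{eq:push}, we obtain
$$m_j(\nu_n)=1+\ell(\zeta^j)/k_n+o(1/k_n).$$
On the other hand, $Q_j((1,1,\dots),\zeta)=-j[z^j]\log\frac{1-\zeta z}{1-z}=\zeta^j-1$. So Lemma~\ref{lem:ode} gives $m_j'(0)=\ell(\zeta^j)$, and $m_j(\nu_n)=m_j(1/k_n)+o(1/k_n)$ for each $j$. In particular $\nu_n\in\Ms$ for large $n$.

Where $m_1\neq0$, the first $J$ moments and the first $J$ coefficients of the $S$-transform are smooth functions of each other. Hence $S_{\nu_n}=e^{-h/k_n}+o(1/k_n)$ and $S_{\nu_n}^{k_n}\to e^{-h}$, coefficient by coefficient. The moments of $\nu_n^{\boxtimes k_n}$ thus converge to those of $\e_\boxplus(\mu)$, which on $\U$ is weak convergence.
\end{proof}

\section{Convolution semigroups of matrices}\label{sec:semi}

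We recall the two models and show that each is a one-dimensional generator applied in a random direction. The algebraic part of Theorem~\ref{two} is then read on the Fourier transform.

\subsection{A random direction}
Let $u$ be uniform on the unit sphere of $\C^N$, and let $\E_u$ be the corresponding expectation. Set
$$P=uu^*,\qquad g_\zeta=I_N+(\zeta-1)P\in U(N)\quad(\zeta\in\U),$$
so that $e^{ixP}=g_{e^{ix}}$. For all matrices $A$ and $B$,
\begin{equation}\label{eq:sphere}
\E_uP=\frac{I_N}{N},\qquad\E_u\big[\Tr(AP)\Tr(BP)\big]=\frac{\Tr A\,\Tr B+\Tr AB}{N(N+1)}.
\end{equation}
Indeed, a standard complex Gaussian vector is $G=|G|u$ with $|G|$ independent of $u$. We have $\E|G|^2=N$, $\E|G|^4=N(N+1)$, $\E\, GG^*=I_N$ and $\E[G^*AG\cdot G^*BG]=\Tr A\Tr B+\Tr AB$. Taking $A=V\in U(N)$ and $B=V^*$ in~\eqref{eq:sphere} gives
\begin{equation}\label{eq:var}
\E_u\big|u^*Vu-\tr V\big|^2=\frac{1-|\tr V|^2}{N+1}\le\frac1N.
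\end{equation}

\subsection{The models $\Pi_N$ and $\Gamma_N$}
Fix an orthonormal basis $X_1,\dots,X_{N^2}$ of $\HN$ for the scalar product $\Tr(XY)$, with $X_{N^2}=I_N/\sqrt N$. Put $\gamma_j=1/(N+1)$ for $j<N^2$ and $\gamma_{N^2}=1$. Given $(\eta,a,\rho)$, let $\rho_N$ be the image of $N\rho\otimes\mathrm{law}(u)$ under $(x,u)\mapsto xP$, and set
\begin{multline*}
L^{\mathcal H}f(H)=\partial_{\eta I_N}f(H)+\frac a2\sum_j\gamma_j\,\partial_{X_j}^2f(H)\\
+\int\big(f(H+K)-f(H)-1_{\{\Tr K^2\le1\}}\partial_Kf(H)\big)\rho_N(\diff K).
\end{multline*}
Given $(\alpha,b,\upsilon)$, let $\upsilon_N$ be the image of $N\upsilon\otimes\mathrm{law}(u)$ under $(\zeta,u)\mapsto g_\zeta$. With $Y^lf(U)=\frac{\diff}{\diff s}f(Ue^{sY})|_{s=0}$ and $\Im g=(g-g^*)/2i$, set
\begin{multline*}
Lf(U)=(i\alpha I_N)^lf(U)+\frac b2\sum_j\gamma_j\big((iX_j)^l\big)^2f(U)\\
+\int\big(f(Ug)-f(U)-(i\Im g)^lf(U)\big)\upsilon_N(\diff g).
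\end{multline*}
By the L\'evy--Khintchine theorem~\cite{Sato} and Hunt's theorem~\cite[Chapter~1]{Liao}, these operators generate L\'evy processes, unique in law: $(H^{(N)}_t)$ in $\HN$ starting at $0$, and $(U^{(N)}_t)$ in $U(N)$ starting at $I_N$. They satisfy Dynkin's formula
\begin{equation}\label{eq:dynkin}
\frac{\diff}{\diff t}\E f(H^{(N)}_t)=\E\,L^{\mathcal H}f(H^{(N)}_t),\qquad\frac{\diff}{\diff t}\E f(U^{(N)}_t)=\E\,Lf(U^{(N)}_t),
\end{equation}
for $f\in C^2_b(\HN)$ and $f\in C^2(U(N))$ respectively.

\begin{definition}[\cite{BG,CD,Ceb}]\label{def:models}
For $\mu\in\ID(\R,\boxplus)$ with triplet $(\eta,a,\rho)$, $\Pi_N(\mu)$ is the law of $H_1^{(N)}$. For $\mu\in\ID(\U,\boxtimes)$ with triplet $(e^{i\alpha},b,\upsilon)$ and $\alpha\in(-\pi,\pi]$, $\Gamma_N(\mu)$ is the law of $U_1^{(N)}$. Finally, $\Gamma_N(\lambda)$ is the Haar measure of $U(N)$.
\end{definition}

\begin{lemma}\label{lem:gen}
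We have
$$Lf(U)=N\,\E_u\,\ell\big[\zeta\mapsto f(Ug_\zeta)\big],\qquad L^{\mathcal H}f(H)=N\,\E_u\,\ell_\R\big[x\mapsto f(H+xP)\big].$$
\end{lemma}

\begin{proof}
At $\zeta=1$, the first two angular derivatives of $f(Ug_\zeta)$ are $(iP)^lf(U)$ and $((iP)^l)^2f(U)$. The drift terms agree because $N\E_uP=I_N$. Write $P=\sum_j\xi_jX_j$ with $\xi_j=\Tr(X_jP)$. By~\eqref{eq:sphere},
$$N\,\E_u[\xi_j\xi_k]=\frac{\Tr X_j\Tr X_k+\delta_{jk}}{N+1}=\gamma_j\delta_{jk},$$
so the second-order terms agree. The jump terms agree because $\Im g_\zeta=\Im(\zeta)P$; Fubini's theorem applies since the integrand is $O(1-\Re\zeta)$ uniformly in $u$. The Hermitian case is identical, using $\Tr(xP)^2=x^2$.
\end{proof}

\subsection{Fourier transform and stochastic exponential}
Let $R$ range over the irreducible unitary representations of $U(N)$. By the Peter--Weyl theorem, the matrices $\int R\,\diff\nu$ determine a probability measure $\nu$ and characterize weak convergence. They are multiplicative under $\circledast$, and they are scalar exactly when $\nu$ is invariant under conjugation. Since $LR(U)=R(U)\,LR(I_N)$, formula~\eqref{eq:dynkin} gives
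\begin{equation}\label{eq:fourier}
\E R(U^{(N)}_t)=\exp\big(t\,LR(I_N)\big),\qquad LR(I_N)=N\,\E_u\,\ell\big[\zeta\mapsto R(g_\zeta)\big].
\end{equation}

\begin{proposition}\label{prop:hom}
The law of $U_1^{(N)}$ depends on $\alpha$ only modulo $2\pi$, and $\Gamma_N$ is a homomorphism from $\ID(\U,\boxtimes)$ to $\ID_\inv(U(N),\circledast)$.
\end{proposition}

\begin{proof}
For $V\in U(N)$, the vector $Vu$ has the law of $u$. So $LR(I_N)$ commutes with $R(V)$, and it is scalar by Schur's lemma. Thus the laws of the $U^{(N)}_t$, which form a convolution semigroup, are invariant. Adding $2\pi$ to $\alpha$ adds to $LR(I_N)$ the matrix $\diff R(2i\pi I_N)$, whose exponential is $R(e^{2i\pi}I_N)=\Id$. This proves the first claim. The scalar $LR(I_N)$ is additive in $\ell$, so $\Gamma_N(\mu\boxtimes\nu)=\Gamma_N(\mu)\circledast\Gamma_N(\nu)$ when $\mu,\nu\neq\lambda$. If $\mu$ or $\nu$ is $\lambda$, both sides are the Haar measure.
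\end{proof}

\begin{proposition}\label{prop:exp}
For $\mu\in\ID(\R,\boxplus)$ and $\nu=\Pi_N(\mu)$, the limit~\eqref{eq:EN} exists and equals $\Gamma_N(\e_\boxplus(\mu))$.
\end{proposition}

\begin{proof}
Let $f(H)=R(e^{iH})=\exp(\diff R(iH))$. As $\diff R(iH)$ is skew-Hermitian and linear in $H$, Duhamel's formula shows that the entries of $f$ lie in $C^2_b(\HN)$. By~\eqref{eq:dynkin},
$$\int R\;\diff\e_\ast(\nu^{\ast1/n})=\E f(H^{(N)}_{1/n})=\Id+\frac1nL^{\mathcal H}f(0)+o\Big(\frac1n\Big).$$
The $n$-th power of this matrix tends to $\exp L^{\mathcal H}f(0)$. Now $f(xP)=R(g_{e^{ix}})$. Hence Lemma~\ref{lem:gen} and~\eqref{eq:push} give $L^{\mathcal H}f(0)=LR(I_N)$, where $L$ is built from a L\'evy functional of $\e_\boxplus(\mu)$. We conclude by~\eqref{eq:fourier} and Proposition~\ref{prop:hom}.
\end{proof}

\section{Random matrices in large dimension}\label{sec:rm}

This section completes the proofs of Theorems~\ref{two} and~\ref{three}. Everything rests on the fact that the polynomials $Q_n$, met in the equation of the free moments, also describe the effect of one rank-one factor on the traces.

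\subsection{One rank-one factor}
\begin{lemma}\label{lem:rank}
Let $U\in U(N)$ and $x_j=u^*U^ju$. For all $n\ge1$ and $\zeta\in\U$,
$$\Tr\big((Ug_\zeta)^n\big)=\Tr(U^n)+Q_n(\x,\zeta).$$
\end{lemma}

\begin{proof}
For small $z$, the identity $\det(I_N-vu^*)=1-u^*v$, applied to $v=(\zeta-1)(I_N-zU)^{-1}zUu$, gives
$$\det(I_N-zUg_\zeta)=\det(I_N-zU)\Big(1-(\zeta-1)\sum_{j\ge1}x_jz^j\Big).$$
Take logarithms, use $-\log\det(I_N-zV)=\sum_{n\geq1}\Tr(V^n)z^n/n$, and compare with~\eqref{eq:Q}.
\end{proof}

\subsection{The large-$N$ limit}
Fix a L\'evy functional $\ell$. Let $\mu_t$ be as in Section~\ref{sec:moments}, and let $(U_t^{(N)})$ be the process with generator $L$.

\begin{theorem}\label{thm:main}
For every $n\ge1$, there is a constant $C$, depending only on $n$ and $\ell$, such that for all $N\ge1$ and $t\ge0$,
$$\E\Big|\tr\big((U^{(N)}_t)^n\big)-m_n(\mu_t)\Big|^4\le\frac{e^{Ct}-1}{N^2}.$$
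\end{theorem}

\begin{proof}
We work in $\C^n$, with its Euclidean norm and its real scalar product $\langle\cdot,\cdot\rangle$. For $U\in U(N)$, consider the vectors
$$p(U)=(\tr U^j)_{j\le n},\qquad m(t)=(m_j(t))_{j\le n},\qquad\x=(u^*U^ju)_{j\le n},$$
and let $Q=(Q_j(\x,\zeta))_{j\le n}$ and $F=(F_j)_{j\le n}$. The vectors $p(U)$, $m(t)$ and $\x$ lie in the closed unit polydisc, on which the polynomial map $F$ is Lipschitz. Set
$$D=p(U)-m(t),\qquad f_t(U)=|D|^4,\qquad\varepsilon=N^{-1/2}.$$
All constants below depend only on $n$ and $\ell$.

By Lemma~\ref{lem:rank}, replacing $U$ by $Ug_\zeta$ replaces $D$ by $D+Q/N$. Hence
$$f_t(Ug_\zeta)=|D|^4+\frac4N|D|^2\langle D,Q\rangle+\sum_{j=2}^4\frac{r_j}{N^j},$$
where $r_2=4\langle D,Q\rangle^2+2|D|^2|Q|^2$, $r_3=4\langle D,Q\rangle|Q|^2$ and $r_4=|Q|^4$. As a function of $\zeta$, each $r_j$ is a trigonometric polynomial of degree at most $4n$ with coefficients $O(|D|^{4-j})$. So $\ell(r_j)=O(|D|^{4-j})$. Moreover $\ell$ is real and vanishes on constants, $\ell(Q)=F(\x)$, and $N^{1-j}\le\varepsilon^j$ for $j\ge2$. Lemma~\ref{lem:gen} therefore gives
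$$Lf_t(U)=4|D|^2\big\langle D,\E_uF(\x)\big\rangle+O\Big(\sum_{j=2}^4|D|^{4-j}\varepsilon^j\Big).$$
On the other hand, Lemma~\ref{lem:ode} gives
$$\partial_tf_t(U)=-4|D|^2\big\langle D,F(m(t))\big\rangle.$$
By~\eqref{eq:var}, $\E_u|\x-m(t)|\le|D|+\sqrt n\,\varepsilon$, and so $\E_uF(\x)-F(m(t))=O(|D|+\varepsilon)$. Adding the two displays, we obtain
$$(\partial_t+L)f_t(U)=O\Big(\sum_{j=0}^4|D|^{4-j}\varepsilon^j\Big)\le C\big(f_t(U)+N^{-2}\big).$$

The function $f_t(U)$ is a finite sum of products of a smooth function of $t$ and a smooth function of $U$. By~\eqref{eq:dynkin}, $y(t)=\E f_t(U^{(N)}_t)$ thus satisfies $y'\le C(y+N^{-2})$. Since $y(0)=0$, Gronwall's lemma gives $y(t)\le(e^{Ct}-1)N^{-2}$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\mu\in\ID(\U,\boxtimes)$, and let $U^{(N)}$, $N\ge1$, be random matrices with laws $\Gamma_N(\mu)$ on a common probability space. Almost surely, the spectral measure of $U^{(N)}$ converges weakly to $\mu$. Moreover, for all continuous functions $f_1,\dots,f_k$ on $\U$,
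$$\lim_{N\to\infty}\E\big[\tr f_1(U^{(N)})\cdots\tr f_k(U^{(N)})\big]=\int_\U f_1\,\diff\mu\cdots\int_\U f_k\,\diff\mu.$$
\end{corollary}

\begin{proof}
Fix $n\geq1$. If $\mu\ne\lambda$, Theorem~\ref{thm:main} at $t=1$ shows that $\E|\tr (U^{(N)})^n-m_n(\mu)|^4$ is summable in $N$. If $\mu=\lambda$, the classical identity $\E|\Tr U^n|^2=\min(n,N)$ for a Haar unitary matrix~\cite[Theorem~2.1]{DE} shows that $\E|\tr (U^{(N)})^n|^2$ is summable. In both cases $\tr(U^{(N)})^n\to m_n(\mu)$ almost surely. Negative powers follow by complex conjugation, and trigonometric polynomials are dense in $C(\U)$. The last claim follows by dominated convergence.
\end{proof}

Together with Propositions~\ref{prop:hom} and~\ref{prop:exp}, this proves Theorem~\ref{two}.

\subsection{Proof of Theorem~\ref{three}}\label{sec:process}
A \emph{free unitary multiplicative L\'evy process} is a family of unitaries $(U_t)_{t\ge0}$ with $U_0=1$ and with the following properties. Its increments $U_tU_s^{-1}$ over successive intervals are free, the distribution of $U_tU_s^{-1}$ is $\mu_{t-s}$, and $\mu_t\to\delta_1$ weakly as $t\to0$. In particular $\mu_{s+t}=\mu_s\boxtimes\mu_t$, so every $\mu_t$ is infinitely divisible.

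We first check that the matrix processes of the statement exist. Let $(\omega_t,b_t,\upsilon_t)$ be the triplet of $\mu_t\in\Ms$. The parameters $b_t$ and $\upsilon_t$ are additive in $t$ and non-negative, hence linear in $t$. By~\eqref{eq:BV} at $w=0$, we have $\omega_t=m_1(\mu_t)/|m_1(\mu_t)|$. This function of $t$ is multiplicative and continuous at $0$, so it equals $e^{i\alpha t}$ for some real $\alpha$. Thus $\mu_t$ has L\'evy functional $t\ell$ for a fixed $\ell$. By Proposition~\ref{prop:hom}, the process with generator $L$ has marginals $\Gamma_N(\mu_t)$.

The convergence uses the asymptotic freeness theorem of Voiculescu, in the following form.

\begin{theorem}[{\cite{Voi}, \cite[Theorem~5.4.10]{AGZ}}]\label{thm:voi}
For $1\le j\le d$, let $V_j^{(N)}\in U(N)$ be deterministic matrices whose spectral measures converge weakly to $\nu_j$, and let $W_j^{(N)}$ be independent Haar unitary matrices. Then the matrices $W_j^{(N)}V_j^{(N)}W_j^{(N)*}$ converge jointly in $\ast$-distribution, with respect to $\E\tr$, to free unitaries with distributions $\nu_1,\dots,\nu_d$.
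\end{theorem}

(The statement in~\cite{AGZ} assumes that the deterministic matrices have a joint limit. This holds along subsequences, and the conclusion does not depend on that limit.)

We may assume $0=t_0<t_1<\dots<t_d$. The increments $V_j^{(N)}=U^{(N)}_{t_j}(U^{(N)}_{t_{j-1}})^{-1}$ are independent, with laws $\Gamma_N(\mu_{t_j-t_{j-1}})$. It does not matter on which side the increments of the matrix process are taken: the two choices differ by conjugation by $U^{(N)}_{t_{j-1}}$, and their laws are invariant.

By independence and invariance, conjugating the $V_j^{(N)}$ by independent Haar matrices does not change their joint law. By Corollary~\ref{cor:main}, their spectral measures converge almost surely to the measures $\mu_{t_j-t_{j-1}}$. Apply Theorem~\ref{thm:voi} conditionally on the $V^{(N)}_j$, and then dominated convergence. It follows that $(V_j^{(N)})_{j\le d}$ converges in $\ast$-distribution to the free family $(U_{t_j}U_{t_{j-1}}^{-1})_{j\le d}$. Since $U^{(N)}_{t_j}=V_j^{(N)}\cdots V_1^{(N)}$, and likewise for $U_{t_j}$, this is the first assertion. For independent copies, apply the same argument to the increments of all the copies together. \qed

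\end{document}
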